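# A short proof of Onsager regularity for the inviscid dyadic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheskidov and Zaya proved that positive finite-energy solutions of the inviscid dyadic model satisfy $\sup_n 2^{\theta n}a_n(t)<\infty$ for all $t>0$ when $\theta=3/5$. They conjectured that this holds up to the Onsager exponent $5/6$. We give a short, self-contained proof of their theorem, with no approximation scheme and no numerical verification. The proof gives the conjectured exponent $5/6$, which is optimal.

## 1. Introduction

Let $k_n=2^{5n/2}$. The inviscid dyadic model is

$$
a_n'=k_{n-1}a_{n-1}^2-k_na_na_{n+1}\quad(n\ge1),\qquad a_0=0. \tag{1}
$$

Throughout, a *positive solution* is a sequence of $C^1$ functions $a_n:[0,\infty)\to[0,\infty)$ that satisfies (1) and has $a(0)\in\ell^2$. The question is for which $\theta$ every positive solution satisfies

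$$
\sup_n 2^{\theta n}a_n(t)<\infty\qquad\text{for every }t>0. \tag{2}
$$

**Known results.** For almost every $t$, the supremum is finite for all $\theta<5/6$ [2]; see [7] for the forced model. Barbato and Morandin [2] proved (2) for $\theta=1/2$, using the invariant region method of [3]. Cheskidov and Zaya [8, Theorem 1.1] proved (2) for $\theta=3/5$ and conjectured it up to $\theta=5/6$. To my knowledge, $3/5$ is the best exponent in the literature and theirs is its only proof. See [6] for a survey.

**What is new.** We prove the following.

**Theorem 1.** *Every positive solution satisfies*

$$
2^{5n/6}a_n(t)\le 6\left(\frac{\|a(0)\|_{\ell^2}}{t}\right)^{1/2}\qquad\text{for all }n\ge1,\ t>0.
$$

*In particular, (2) holds for $\theta=3/5$, and indeed for every $\theta\le5/6$.*

The proof in [8] constructs a modified Galerkin approximation and studies the first time a shell crosses a barrier. It uses a chain of Gronwall estimates with tuned constants and ends with a numerical check. It also imports two theorems from [2]: uniqueness, and a bound on the measure of the set of times at which some shell is large.

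Our proof uses none of these and quotes no result about the model. It is all in Section 2, and it runs as follows.

1. The flow does not increase distances in the norm $(\sum 2^{-n}x_n^2)^{1/2}$.
2. Comparing $a(t)$ with the solution $\eta a(\eta t)$ therefore gives $|a_n'(t)|\lesssim 2^{n/2}/t$.
3. At a fixed time, (1) is then a recurrence with a summable error, and an elementary inequality for sequences gives the bound.

Section 3 is not needed for Theorem 1. It shows that $5/6$ is optimal, and it extends the two quantitative estimates of [8] from $3/5$ to $5/6$.

**Sources of the ideas.** The weight $2^{-n}$ and the cancellation in Lemma 3 are due to Barbato, Flandoli and Morandin [1]. Lemma 3 is implicit in the uniqueness proof of [2], where the boundary term is controlled by the measure bound mentioned above. We replace that step with the cruder Lemma 2. Its proof differentiates $a_na_{n+1}$, a device familiar from blow-up arguments such as [5]. Step 2 is the scaling argument of Bénilan and Crandall [4].

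The closest recent work is by Zhang [9], who proves global regularity for the *viscous* model with *smooth* data. Zhang bounds $\sum2^{-n}(a_n')^2$ by its initial value during the smooth lifespan, and then analyses the equation at a fixed time as a damped recurrence. The plan of first bounding the time derivative and then arguing at a fixed time thus already appears there. In our setting that initial value may be infinite, solutions do not stay smooth, and there is no damping. The scaling argument and Lemma 4 deal with these differences.

## 2. Proof of Theorem 1

Let $a$ be a positive solution and put $E=\|a(0)\|_{\ell^2}$. By (1),

$$
\frac{d}{dt}\sum_{j\le n}a_j^2=-2k_na_n^2a_{n+1}\le0. \tag{3}
$$

Hence

$$
a_n(t)\le E,\qquad k_n\int_0^\infty a_n^2a_{n+1}\,dt\le \frac{E^2}{2}. \tag{4}
$$

The first lemma serves only to discard a boundary term in the second.

**Lemma 2.** *For each $T>0$, we have $I_n:=k_n\int_0^Ta_n^3\,dt=o(2^n)$ as $n\to\infty$.*

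*Proof.* Put $y=a_{n+1}+a_{n+2}$. By (1) and positivity,

$$
(a_na_{n+1})'\ \ge\ k_na_n^3-k_{n+1}a_na_{n+1}y\ \ge\ k_na_n^3-k_{n+1}(a_n^2a_{n+1})^{1/2}y^{3/2}.
$$

Integrate over $[0,T]$. By Cauchy–Schwarz, (4), and $y^3\le4(a_{n+1}^3+a_{n+2}^3)$,

$$
I_n\le E^2+4E\,(I_{n+1}+I_{n+2})^{1/2}.
$$

Since $a_n\le E$, we have $I_n=O(2^{5n/2})$. Substituting this on the right gives $I_n=O(2^{5n/4})$. Substituting once more gives $I_n=O(2^{5n/8})$. ∎

**Lemma 3.** *If $a$ and $b$ are positive solutions and $z=b-a$, then for all $t\ge0$,*

$$
\sum_{n\ge1}2^{-n}z_n(t)^2\le\sum_{n\ge1}2^{-n}z_n(0)^2.
$$

*Proof.* Put $p=a+b$. Subtracting the two equations gives

$$
z_n'=k_{n-1}p_{n-1}z_{n-1}-\tfrac12k_n(p_nz_{n+1}+p_{n+1}z_n).
$$

So, with $G_n=2^{-n}k_np_nz_nz_{n+1}$,

$$
(2^{-n}z_n^2)'=G_{n-1}-G_n-2^{-n}k_np_{n+1}z_n^2\ \le\ G_{n-1}-G_n. \tag{5}
$$

We have $G_0=0$. Since $|z_n|\le p_n$, we also have $|G_N|\le2^{-N}k_N(p_N^3+p_{N+1}^3)$. Lemma 2, applied to $a$ and to $b$, shows that $\int_0^t|G_N|\to0$ as $N\to\infty$. Now sum (5) over $1\le n\le N$, integrate over $[0,t]$, and let $N\to\infty$. ∎

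The last lemma concerns sequences of numbers only.

**Lemma 4.** *Let $u_0=0$, and let $u_1,u_2,\dots\ge0$ grow at most exponentially. Then*

$$
\sup_n u_n^2\le2\sum_{n\ge1}|u_{n-1}^2-u_nu_{n+1}|.
$$

*Proof.* By homogeneity, it suffices to show that $\sup_n u_n\le\sqrt2$ when the sum is at most $1$. Call $n$ a *record* if $u_n=\max_{j\le n}u_j$ and $u_n>\sqrt2$. If some term exceeds $\sqrt2$, then the first such term occurs at a record.

Let $n$ be a record and put $x=u_n$. Telescoping gives

$$
x^2u_{n+1}=\sum_{j=1}^n u_j\,(u_ju_{j+1}-u_{j-1}^2)\le x,
$$

so $u_{n+1}\le1/x<x$. On the other hand, the term of index $n+1$ in the hypothesis gives $u_{n+1}u_{n+2}\ge x^2-1>x^2/2$. Therefore $u_{n+2}>x^3/2>x$.

Thus $n+2$ is also a record, and $u_{n+2}/\sqrt2>(u_n/\sqrt2)^3$. Iterating, $u_{n+2i}\ge\sqrt2\,(x/\sqrt2)^{3^i}$ for all $i\ge0$. This contradicts the growth assumption. ∎

*Proof of Theorem 1.* Since (1) is quadratic, $b(t)=\eta a(\eta t)$ is a positive solution for every $\eta>0$. Keeping one term on the left in Lemma 3 gives

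$$
|\eta a_n(\eta t)-a_n(t)|\le2^{n/2}\,|\eta-1|\,E.
$$

Divide by $|\eta-1|$ and let $\eta\to1$ to get $|a_n(t)+ta_n'(t)|\le2^{n/2}E$. Since $a_n\le E$,

$$
|a_n'(t)|\le 2\cdot2^{n/2}E/t. \tag{6}
$$

Now put $u_n=k_n^{1/3}a_n=2^{5n/6}a_n$. In these variables, (1) reads

$$
u_{n-1}^2-u_nu_{n+1}=k_{n-1}^{-1/3}a_n'. \tag{7}
$$

Moreover,

$$
\sum_{n\ge1}k_{n-1}^{-1/3}2^{n/2}=2^{5/6}\sum_{n\ge1}2^{-n/3}<8. \tag{8}
$$

Since $u_n(t)\le2^{5n/6}E$, Lemma 4 applies at each $t>0$. With (6)–(8), it gives $\sup_nu_n(t)^2\le32E/t$. ∎

## 3. Complements

We keep the notation $E$ and $u_n$. The letter $C$ denotes absolute constants.

### 3.1. The exponent is optimal

**Proposition 5.** *If a positive solution satisfies (2) for some $\theta>5/6$, then it is identically zero.*

*Proof.* For each $t>0$, (2) gives $u_n(t)\to0$ as $n\to\infty$. Hence the flux $k_na_n^2a_{n+1}\le u_n^2u_{n+1}$ tends to $0$. By Theorem 1, the flux is bounded uniformly in $n$ on compact subintervals of $(0,\infty)$. Integrating (3) and using dominated convergence shows that $\|a(t)\|_{\ell^2}$ is constant on $(0,\infty)$. By Theorem 1 this norm tends to $0$ as $t\to\infty$, so $a\equiv0$. ∎

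### 3.2. The quantitative estimates

Corollary 4.3 of [8] is statement (a) below with $3/5$ in place of $5/6$. Theorem 4.2 of [8] is the case $\theta=3/5$ of (b).

**Theorem 6.** *Let $a$ be a positive solution and let $t>0$.*

*(a) We have $\sup_n2^{5n/6}a_n(t)\le CE^{2/3}t^{-1/3}$.*

*(b) If $0<\theta\le5/6$ and $M=\sup_n2^{\theta n}a_n(0)<\infty$, then $\sup_n2^{\theta n}a_n(t)\le C_\theta M$, where $C_\theta$ depends only on $\theta$.*

Both follow by running the proof of Theorem 1 on the shells $n>m$ only.

**Lemma 7.** *Let $m\ge1$ and $R,t>0$ satisfy $k_mRt\le1$. Suppose that $a_n(0)\le R$ for all $n>m$, and that $a_n\le R$ on $[0,t]$ for $m-1\le n\le m+2$. Then*

$$
u_n(t)^2\le Ck_m^{-1/3}R/t\qquad\text{for all }n>m.
$$

*Proof.* Put $w_n(s)=(sa_n(s))'=a_n(s)+sa_n'(s)$. By (1) and the hypotheses, on $[0,t]$ we have

$$
|w_m|,\ |w_{m+1}|\le R+tk_{m+1}R^2\le7R.
$$

Sum (5) over $m<n\le N$, integrate, and let $N\to\infty$ as in Lemma 3. For $n>m$ and $0\le s\le t$, this gives

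$$
2^{-n}z_n(s)^2\le\sum_{j>m}2^{-j}z_j(0)^2+\int_0^t|G_m|.
$$

Take $b(s)=\eta a(\eta s)$, divide by $(\eta-1)^2$, and let $\eta\to1$. For each fixed $j$, we have $z_j/(\eta-1)\to w_j$ and $p_j\to2a_j$ uniformly on $[0,t]$, because $a_j\in C^1$. Hence

$$
2^{-n}w_n(s)^2\le2^{-m}R^2+2^{1-m}k_m\int_0^ta_m|w_mw_{m+1}|\le99\cdot2^{-m}R^2.
$$

So $|w_n|\le10\cdot2^{(n-m)/2}R$ on $[0,t]$. The average $a_n(t)=t^{-1}\int_0^tw_n$ obeys the same bound. Therefore

$$
|a_n'(t)|\le20\cdot2^{(n-m)/2}R/t\qquad(n>m).
$$

Apply Lemma 4 to the sequence $0,u_{m+1}(t),u_{m+2}(t),\dots$. By (7) and (8),

$$
\sup_{n>m}u_n(t)^2\le2u_m(t)^2+2\sum_{n>m}k_{n-1}^{-1/3}|a_n'(t)|\le2k_m^{2/3}R^2+320\,k_m^{-1/3}R/t.
$$

Finally, $k_m^{2/3}R^2\le k_m^{-1/3}R/t$ because $k_mRt\le1$. ∎

*Proof of Theorem 6.* We may assume $E>0$.

(a) If $k_1Et>1$, then $(E/t)^{1/2}\le CE^{2/3}t^{-1/3}$, and Theorem 1 gives the claim.

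Otherwise, let $m\ge1$ be the largest integer with $k_mEt\le1$. For $n\le m$ we have $u_n(t)\le k_m^{1/3}E\le E^{2/3}t^{-1/3}$. For $n>m$, apply Lemma 7 with $R=E$. Maximality of $m$ gives $k_m^{-1}\le CEt$, so $u_n(t)^2\le CE^{4/3}t^{-2/3}$.

(b) Put $R_n=2^{1-\theta n}M$ and $t_n=1/(2k_nR_n)$. Then $t_n$ decreases to $0$, and $k_nR_n^2$ increases. We claim that

$$
a_n\le R_n\quad\text{on }[0,t_n]. \tag{9}
$$

This is clear for $n=0$. If it holds for $n-1$, then on $[0,t_n]$ equation (1) gives

$$
a_n\le R_n/2+t_nk_{n-1}R_{n-1}^2\le R_n/2+t_nk_nR_n^2=R_n.
$$

This proves (9).

If $t>t_3$, then $1/t\le CM$. Since also $E\le C_\theta M$, Theorem 1 gives $2^{\theta n}a_n(t)\le u_n(t)\le C_\theta M$.

Otherwise, choose $m\ge1$ with $t_{m+3}<t\le t_{m+2}$. For $n\le m$, (9) is the required bound. For $n>m$, apply Lemma 7 with $R=R_{m-1}$. Its hypotheses follow from (9) and from $k_mRt\le2^{3\theta-6}\le1$. Since $1/t<1/t_{m+3}\le Ck_mR$, we obtain $u_n(t)\le Ck_m^{1/3}R$. As $\theta\le5/6$, it follows that

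$$
a_n(t)\le C\,2^{-5(n-m)/6}R_{m-1}\le C\,2^{-\theta n}M.\qquad∎
$$

### 3.3. Other shell ratios

The proof of Theorem 1 works for $k_n=K^n$ with any $K>2^{3/2}$, and gives $k_n^{1/3}a_n(t)\le C_K(E/t)^{1/2}$. In Lemma 2 one repeats the substitution until the growth rate is below $2$. Lemmas 3 and 4 and identity (7) are unchanged. The series $\sum k_{n-1}^{-1/3}2^{n/2}$ in (8) converges exactly when $K>2^{3/2}$. The same restriction on the shell ratio appears in [9]. We make no claim for smaller $K$.
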